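\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\gl}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\no}[1]{\,{:}#1{:}\,}

\begin{document}
\title[Orbifold curves and Hirota quadratic equations]{Gromov--Witten theory of orbifold curves and Hirota quadratic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Hirota Quadratic Equations (HQE) for the total descendant potential of an arbitrary compact effective orbifold curve. The genus and the orbifold points are unrestricted, and all descendants vary, including those of the unit and of the odd classes. Equations of this kind were known for the Fano orbifold lines and for three elliptic orbifold lines. Our bilinear operator is a series of vertex operators indexed by a lattice which is indefinite in general.

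As a corollary, the HQE and the divisor equation determine the Gromov--Witten invariants of every orbifold curve from those of degree zero.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be an \emph{orbifold curve}, that is, a smooth connected projective Deligne--Mumford curve with trivial generic stabilizer. Let $g$ be the genus of its coarse space $C$. Mark $n\geq0$ points, among them all the orbifold points, and let $a_1,\dots,a_n$ be the orders of their stabilizers. We allow $a_j=1$. Marking one more point if necessary, we may therefore assume that
\[
\kappa:=2-2g-n\neq0 .
\]
Put $a_0=1$, $\kappa_0=\kappa$, $\kappa_1=\dots=\kappa_n=1$ and $\chi_j=\kappa_j/a_j$. Then $\chi=\chi_0+\dots+\chi_n$ is the orbifold Euler characteristic of $X$.

The Chen--Ruan cohomology of $X$ is spanned by the unit $\mathbf 1$, the class $P$ of an ordinary point, the units $\phi_{j,p}$ of the twisted sectors of age $p/a_j$ ($0<p<a_j$), and a symplectic basis $\eta_i\in H^{1,0}(C)$, $\bar\eta_i\in H^{0,1}(C)$. We have $(\phi_{j,p},\phi_{j,a_j-p})=1/a_j$. Write $\mathbf t(\psi)=\sum_{k\geq0}t_k\psi^k$, where
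\[
t_k=t^0_k\,\mathbf 1+t_k^1P+\sum_{j,p}t_k^{j,p}\phi_{j,p}+\sum_i\big(\theta^i_k\eta_i+\bar\theta^i_k\bar\eta_i\big).
\]
The variables $\theta,\bar\theta$ are odd, with the sign conventions of \cite{OP2}. The \emph{total descendant potential} of $X$ is the following generating function of the Gromov--Witten invariants \cite{AGV} of genus $h$ and degree $d$:
\[
\D=\exp\sum_{h,m,d}\frac{Q^d}{m!}\big\langle\mathbf t(\psi_1),\dots,\mathbf t(\psi_m)\big\rangle_{h,m,d}.
\]
We omit the genus parameter, since the dimension constraint recovers $h$. The same constraint shows that $\D$ lies in the ring $\mathcal R$ of formal series in $Q$ and the variables other than $t^0_0$, with coefficients polynomial in $t_0^0$.

Milanov \cite{M1} posed the problem of finding HQE for such potentials in terms of vertex operators, and solved it for $\C P^1$. We solve it for all targets of complex dimension one.

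\medskip
Introduce times $T_{j,m}$ ($0\leq j\leq n$, $m\geq1$) by
\begin{equation}\label{times}
t^1_{k-1}=k!\sum_{j=0}^nT_{j,ka_j},\qquad
t_k^{j,p}=p\Big(\frac p{a_j}+1\Big)\cdots\Big(\frac p{a_j}+k\Big)T_{j,ka_j+p}.
\end{equation}
The \emph{Fock space} consists of the formal sums $\sum f_\bs|\bs\rangle$ over the \emph{charges} $\bs=(s_0,\dots,s_n)\in\Z^{n+1}$, where $f_\bs$ is a power series in $Q^{1/2}$, $T$, $t^0=(t^0_0,t^0_1,\dots)$ and the odd variables. Let $s_j$ also denote the operator that reads off the $j$-th charge, and let $e^{\mathsf u_j}$ be the operator that raises this charge by $1$. We identify an element of $\mathcal R$, such as $\D$, with the vector
\begin{equation}\label{tau}
\T=\sum_{s\in\Z}Q^{s^2/2}\,\D(t_0^0+s,t^0_1,\dots)\,|s,\dots,s\rangle .
\end{equation}

The descendants of the unit enter through a change of the spectral parameter. Put $q_k=t^0_k-\delta_{k,1}$ and let $\gl=\gl(x)\in\C[x][[t^0]]$ be the solution of
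\[
x=\xi(\gl):=-\sum_{k\geq0}q_k\frac{\gl^k}{k!}.
\]
A dot denotes $d/dx$. With $C_k=1+\frac12+\dots+\frac1k$ and $C_0=0$, put
\[
b=x\log\frac x\gl-x-\sum_kC_kq_k\frac{\gl^k}{k!},\qquad
\vartheta(\gl)=\sum_{k\geq0}\vartheta_k\gl^k=\sum_{i,k,l}\theta^i_k\bar\theta^i_l\frac{\gl^{k+l}}{k!\,l!}.
\]
Then $b\in\C[x^{\pm1}][[t^0]]$. At $t^0=0$ we have $\gl=x$ and $b=0$.

Let $\Lambda$ be the lattice with orthogonal basis $e_A$, indexed by the pairs $A=(j,i)$ with $0\leq j\leq n$ and $0\leq i<a_j$, where $(e_A|e_A)=\kappa_A:=\kappa_j$. The index $(0,0)$ is abbreviated to $0$. For $\alpha=\sum\alpha_Ae_A$ put $r_j(\alpha)=\sum_i\alpha_{j,i}$. The sublattice
\[
\Lambda_X=\{\alpha\in\Lambda:\ r_0(\alpha)=\dots=r_n(\alpha)\}
\]
is the numerical $K$-group of $X$ modulo the class of an ordinary point, with the symmetrized Euler form: a vector bundle is sent to its rank and the multiplicities of the characters of the stabilizers. It is positive definite for $\chi>0$, semidefinite for $\chi=0$, and has one negative square for $\chi<0$.

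For $A=(j,i)$ put $\zeta_A(x)=e^{2\pi\sqrt{-1}\,i/a_j}\gl^{1/a_j}$ and
\begin{align*}
\varphi_A(x)={}&\sum_{m\geq1}T_{j,m}\zeta_A^m+\chi_jb+\delta_{j,0}\,\vartheta(\gl)\dot\gl+\mathsf u_j\\
&+\kappa_j\Big(s_j\log\zeta_A-\sum_{m\geq1}\frac{\zeta_A^{-m}}m\frac{\p}{\p T_{j,m}}\Big).
\end{align*}
The \emph{vertex operators} are $\Gamma^\alpha(x)=\no{\exp\sum_A\alpha_A\varphi_A(x)}$. The normal ordering places the $s_j$ and the derivatives on the right.

We also need vertex operators multiplied by derivatives of the $\varphi_A$. Let $\Phi_A(u)=\sum_{k\geq0}\Phi_A^{(k)}u^k/k!$ be series with indeterminate coefficients, and put $\Phi_\alpha=\sum\alpha_A\Phi_A$. Let $\V$ be the algebra generated by the $\Phi_A^{(k)}$ with $k\geq1$ and the exponentials $e^{\Phi_\alpha(0)}$, $\alpha\in\Lambda$. One or two primes will indicate the first or the second factor in the tensor square of the Fock space. For $A=(j,i)$ and $B=(j,l)$ put
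\[
G_{AB}(u,v)=\kappa_j\log\frac{\big(\zeta'_A(x+u)-\zeta'_B(x+v)\big)\big(\zeta''_A(x+u)-\zeta''_B(x+v)\big)}{(u-v)^{2\delta_{AB}}},
\]
and put $G_{AB}=0$ if $A$ and $B$ have different first entries. For $f\in\V$ define an operator on the tensor square by Wick's formula:
\begin{gather*}
Y(f,x)=\no{\big(e^{\Delta}f\big)\big|_{\Phi_A^{(k)}=\p_x^k(\varphi_A\otimes1-1\otimes\varphi_A)}},\\
\Delta=\frac12\sum_{A,B}\sum_{k,l\geq0}\p_u^k\p_v^lG_{AB}(0,0)\frac{\p^2}{\p\Phi_A^{(k)}\p\Phi_B^{(l)}}.
\end{gather*}
Here $e^{G_{AA}(0,0)/2}=(\dot\zeta_A'\dot\zeta_A'')^{\kappa_A/2}$ is the branch that equals $\dot\zeta_A^{\kappa_A}$ at $t'^0=t''^0=0$. In particular, $Y(e^{\Phi_\alpha(0)},x)$ is a scalar multiple of $\Gamma^\alpha\otimes\Gamma^{-\alpha}$.

Finally, let $w$ be a formal parameter. Define $\Phi_A[k]=\Phi_A[-k]$ by
\[
\Phi_A\big(w(z+z^{-1})\big)=\sum_{k\in\Z}\Phi_A[k]\,z^k,
\]
and put
\begin{equation}\label{Omega}
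\Omega=\sum_{\alpha\in\Lambda}(-1)^{(1-g)\alpha_0}\,w^{(\alpha|\alpha)}\exp\sum_A\Big(\alpha_A\Phi_A[0]+\frac1{2\kappa_A}\sum_{k\geq1}k\,\Phi_A[k]^2\Big).
\end{equation}
We say that an element of $\mathcal R$ \emph{satisfies the HQE of $X$} if the corresponding vector \eqref{tau} has the following property:
\begin{equation}\label{HQE}
Y(\Omega,x)\,(\T\otimes\T)\quad\text{is regular in }x.
\end{equation}
To interpret this, fix a component $|\bs'\rangle\otimes|\bs''\rangle$, a power of $Q$ and a power of $w$. The power of $Q$ bounds the two integers $s$ coming from \eqref{tau}, hence it bounds $\alpha_0$. The power of $w$ then bounds the other coordinates of $\alpha$. So only finitely many terms of \eqref{Omega} contribute, whatever the signature of $\Lambda$. The coefficient of each monomial in the remaining variables is a Laurent series in a root of $x^{-1}$. \emph{Regular} means that all these series are polynomials in $x$.

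\begin{theorem}\label{t1}
The total descendant potential of every orbifold curve satisfies the HQE \eqref{HQE}.
\end{theorem}

The total ancestor potential is obtained from $\D$ by an invertible operator independent of $x$ (see \cite{G} and \cite[Section 3.1]{M1}). Conjugation by this operator turns \eqref{HQE} into HQE for the ancestors. For $X=\C P^1$, the coefficient of $w$ in \eqref{HQE} gives the equations of \cite{M1}, logarithmic flows included (subsection \ref{sP1}).

\medskip
The equations are strong enough to compute the invariants. Recall the divisor equation
\begin{equation}\label{div}
\frac{\p\D}{\p t_0^1}=\Big(Q\frac{\p}{\p Q}+\sum_{k\geq0}t^0_{k+1}\frac\p{\p t^1_k}+\frac{(t_0^0)^2}2-\frac1{24}\Big)\D .
\end{equation}

\begin{corollary}\label{c}
The total descendant potential of $X$ is the only element of $\mathcal R$ that satisfies \eqref{HQE} and \eqref{div} and equals $\D|_{Q=0}$ at $Q=0$. The coefficient of $w^2x^{-2}$ in the component $\bs'=\bs''=0$ of \eqref{HQE} already suffices.
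\end{corollary}

For $\C P^1$ this is the role of the Toda equation in \cite{P}.

After \cite{M1}, Milanov and Tseng \cite{MT} found HQE for the lines with two orbifold points, and Carlet and van de Leur \cite{CL} identified them with the extended bigraded Toda hierarchy. Milanov, Shen and Tseng \cite{MST} treated all Fano orbifold lines, with the descendants of the unit as parameters. Cheng and Milanov \cite{CM} added the missing flows in type $D$. The closest result to ours is Milanov's recent theorem \cite{M2} for the elliptic lines of types $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. There the descendants of the unit are again parameters, and the type $(2,2,2,2)$ is left open. These papers rest on semisimplicity and on the monodromy of periods.

As far as we know, Theorem \ref{t1} is new for the type $(2,2,2,2)$, for all lines with $\chi<0$, and for all curves of positive genus, whose quantum cohomology is not semisimple. For the Fano lines of type $E$ and the elliptic lines, it lets the descendants of the unit vary independently in the two factors. When $g=0$ and $\chi\geq0$, the coefficient of $w^2$ in the part of \eqref{Omega} indexed by $\Lambda_X$ has the shape of the Kac--Wakimoto operators of \cite{MST,M2}; we do not compare normalizations. When $\chi<0$ this coefficient involves vectors of arbitrarily negative norm.

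Our proof takes as input the Okounkov--Pandharipande theory of smooth curves \cite{OP1,OP2} and the theorem of \cite{MT} for a line with one orbifold point. It also uses the Virasoro constraints for $X$, which are the subject of the recent paper \cite{H}. Several ingredients are borrowed. The use of twisted modules over lattice vertex algebras follows Bakalov and Milanov \cite{BM}. The series \eqref{Omega} is modelled on the product of two $\Z_2$ twist fields \cite{Z}, and Lemma \ref{current} is a form of the $SU(2)$ description of such fields known in conformal field theory \cite[Section 8]{Gi}. The substitution $\gl(x)$ imitates the DDF operators of string theory \cite{DDF}. We do not construct a Lax form of \eqref{HQE}, and we make no claim about targets of higher dimension.

\section{From Descendants to Partitions}

The proof of Theorem \ref{t1} has three steps. The Virasoro constraints reduce it to the case $t^0=0$. There $\T$ is a sum over partitions. The terms of \eqref{HQE} then assemble into traces of a double cover of the $x$-line, and these traces have no poles.

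\subsection{Products of vertex operators}
For $\gamma=\pm e_A$ put
\[
E^\gamma(x)=Y(e^{\Phi_\gamma(0)},x)=(\dot\zeta'_A\dot\zeta''_A)^{\kappa_A/2}\,\Gamma^\gamma\otimes\Gamma^{-\gamma}.
\]
If $A$ and $B$ have the same first entry $j$, then $\Gamma^{e_A}(x_1)\Gamma^{\pm e_B}(x_2)$ is $(\zeta_A(x_1)-\zeta_B(x_2))^{\pm\kappa_j}$ times the normally ordered product. Otherwise the two operators commute. Comparing with the definition of $\Delta$, we get for $\gamma_1,\dots,\gamma_k\in\{\pm e_A\}$
\begin{multline}\label{product}
\prod_{i<l}(x_i-x_l)^{-2(\gamma_i|\gamma_l)}\,E^{\gamma_1}(x_1)\cdots E^{\gamma_k}(x_k)\Big|_{x_i=x+u_i}\\
=Y\big(e^{\Phi_{\gamma_1}(u_1)+\dots+\Phi_{\gamma_k}(u_k)},x\big).
\end{multline}
On the left, the matrix coefficients between monomials are rational functions of roots of the $x_i$, and we take their Taylor expansions in the $u_i$. The Taylor coefficients of the exponentials on the right span $\V$.

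For $\gamma=\pm e_A$, let $\mathsf E^\gamma(u)$ be the operator on $\V$ that substitutes $\Phi_A(v)\pm2\kappa_A\log(u-v)$ for $\Phi_A(v)$ and then multiplies by $e^{\Phi_\gamma(u)}$. These operators generate the lattice vertex algebra structure on $\V$ for the form $2(\ |\ )$. It follows from \eqref{product} that, for $f\in\V$ and $M$ large,
\begin{equation}\label{local}
\begin{aligned}
(x_1-x)^M\,[E^\gamma(x_1),Y(f,x)]&=0,\\
(x_1-x)^ME^\gamma(x_1)Y(f,x)\big|_{x_1=x+u}&=u^M\,Y(\mathsf E^\gamma(u)f,x).
\end{aligned}
\end{equation}

\subsection{The degeneration formula}
Degenerate $X$ to the curve $C$ with a \emph{cap} attached at each of the $n$ marked points. The $j$-th cap is a projective line with one point of order $a_j$, glued to $C$ at an ordinary point.

For partitions $\mu_1,\dots,\mu_n$ of $d$, let $Z^0_{d,\mu}$ be the generating series of the disconnected degree $d$ invariants of $C$ relative to the $n$ nodes. We write it in the variables $t^0$, $\theta$, $\bar\theta$ and $t^1_{k-1}=k!\,T_{0,k}$. Let $Z^j_{\mu_j}$ be the corresponding series of the $j$-th cap, in the variables $t^0$, $t^{j,p}$ and $t^1_{k-1}=k!\,T_{j,ka_j}$. Like $\D$, these series have coefficients polynomial in $t_0^0$. Each insertion of $P$ may be sent to any component, so the degeneration formula \cite{AF} reads
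\begin{equation}\label{deg}
\D=\sum_dQ^d\sum_{\mu_1,\dots,\mu_n}Z^0_{d,\mu}\prod_{j=1}^n\mathfrak z(\mu_j)Z^j_{\mu_j},
\end{equation}
where $\mathfrak z(\mu_j)$ is the order of the centralizer of a permutation of cycle type $\mu_j$.

A partition $\nu$ and an integer $s$ determine the \emph{Maya diagram} $S=\{\nu_i-i+\frac12+s:i\geq1\}$ of charge $s$. Define $p_k(S)$ by
\[
\sum_{y\in S}e^{yz}=\frac1z+\sum_{k\geq0}p_k(S)\frac{z^k}{k!}.
\]
Thus $p_0=s$ and $p_1=|\nu|+s^2/2-1/24$. Put $\mathfrak d(S)=\dim\nu/|\nu|!$. For every large integer $L$,
\begin{equation}\label{dim}
\mathfrak d(S)=\prod_{y<\tilde y}(\tilde y-y)\Big/\prod_y\big(y+L-\tfrac12\big)!\,,
\end{equation}
where $y,\tilde y$ run over the elements of $S$ greater than $-L$.

Let $\mathrm{ch}^\nu$ be the character of the symmetric group indexed by $\nu$, and put $T_{0,0}=0$. At $t_0^0=s$ and $t_1^0=t_2^0=\dots=0$ we have
\begin{equation}\label{GWH}
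Z^0_{d,\mu}=\sum_{|\nu|=d}\mathfrak d(S)^\kappa\exp\Big(\sum_{k\geq0}(T_{0,k}+\vartheta_k)p_k(S)\Big)\prod_{j=1}^n\frac{\mathrm{ch}^\nu(\mu_j)}{\mathfrak z(\mu_j)}.
\end{equation}
For $s=0$ this is the Gromov--Witten/Hurwitz correspondence \cite{OP1} combined with the formula for odd insertions; see \cite[Theorems 1 and 2]{OP2}. It holds for all $s$ because both sides satisfy the string equation, as $\p_sp_0=1$ and $\p_sp_k=kp_{k-1}$ for $k\geq1$.

\subsection{Removing the descendants of the unit}
Write $(l)_{k+1}=l(l+1)\cdots(l+k)$. For $k\geq-1$ put
\[
D_k=\sum_l(l)_{k+1}q_l\frac\p{\p q_{l+k}}+\sum_{i,l}\Big((l+1)_{k+1}\theta^i_l\frac\p{\p\theta^i_{l+k}}+(l)_{k+1}\bar\theta^i_l\frac\p{\p\bar\theta^i_{l+k}}\Big),
\]
omitting the terms with a negative index. Define $\Pi_k(\gl)=\sum_l\Pi_{k,l}\gl^l$ by $\Pi_{-1}=q_0/\gl$ and
\[
\Pi_k=\sum_{l\geq0}q_l\,\frac{d}{d\epsilon}(l+\epsilon)_{k+1}\Big|_{\epsilon=0}\frac{\gl^{l+k}}{(l+k)!}\qquad(k\geq0).
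\]
Let $J_{j,0}=s_j$, and for $m\geq1$ let $J_{j,m}=\p/\p T_{j,m}$ and $J_{j,-m}=mT_{j,m}/\kappa_j$. Put
\begin{align*}
M_{j,k}&=\frac{\chi_j}2\sum_{m\in\Z}\no{J_{j,m}J_{j,ka_j-m}}+\chi_j\sum_l\Pi_{k,l}J_{j,la_j}+\delta_{k,0}\Big(\frac{\chi_jq_0^2}2+\frac{a_j^2-1}{24a_j}\Big),\\
L_k&=D_k+\delta_{k,-1}\vartheta_0+\sum_{j=0}^nM_{j,k}.
\end{align*}
In charge $0$, the operator $D_k+\delta_{k,-1}\vartheta_0+M_{0,k}$ is the Virasoro operator of \cite{OP2} for $C$ relative to $n$ points. On functions of $\mathbf t$, the substitution \eqref{times} turns $L_k$ in charge $0$ into the Virasoro operator of $X$ \cite{G,JT}. Passing to charge $(s,\dots,s)$ replaces $q_0$ by $q_0+s$.

The next lemma is therefore the statement of the Virasoro constraints for $X$; see \cite{H}. We include a short derivation, which follows the degeneration argument of \cite[Section 1]{OP2}.

\begin{lemma}\label{vir}
$L_k\T=0$ for all $k\geq-1$.
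\end{lemma}
\begin{proof}
It suffices to work in charge $0$. By \cite[Theorem 3]{OP2}, the operator $D_k+\delta_{k,-1}\vartheta_0+M_{0,k}$ annihilates $Z^0_{d,\mu}$. Since $D_k$ is a derivation and $M_{j,k}$ differentiates only the $T_{j,m}$, the series $L_k\D$ is obtained from \eqref{deg} by applying $D_k+M_{j,k}$ to the factor $Z^j_{\mu_j}$ and summing over $j\geq1$.

Take first $g=0$ and $n=1$. This orbifold has semisimple quantum cohomology \cite{MT}, so $L_k\D=0$ by the theorems of Givental \cite{G} and Teleman \cite{Te}. Hence
\[
\sum_{|\mu|=d}\mathfrak z(\mu)\,Z^0_{d,\mu}\,(D_k+M_{1,k})Z^1_\mu=0 .
\]
By \eqref{GWH}, the series $Z^0_{d,\mu}|_{t^0=0}$ are linearly independent functions of the $T_{0,m}$. Looking at the terms of lowest degree in $t^0$, we get $(D_k+M_{1,k})Z^1_\mu=0$. This holds for a cap of any order, so $L_k\D=0$ for every $X$.
\end{proof}

\begin{lemma}\label{commute}
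For every $f\in\V$, the operator $Y(f,x)$ commutes with $L_k\otimes1$ and $1\otimes L_k$.
\end{lemma}
\begin{proof}
By \eqref{product}, it is enough to show that $L_k$ commutes with
\[
\dot\zeta_A^{\kappa_j/2}\,\Gamma^{\pm e_A}=e^{\pm(\chi_jb+\delta_{j,0}\vartheta(\gl)\dot\gl)}\,\dot\zeta_A^{\kappa_j/2}\,\Gamma_\circ^\pm(\zeta_A),
\]
where $A=(j,i)$ and $\Gamma_\circ^\pm$ is the usual vertex operator of the boson $J_{j,m}$.

Treating $\gl$ as an independent variable, we have $D_k\xi=\gl^{k+1}\p_\gl\xi$ and $D_k\vartheta=\p_\gl(\gl^{k+1}\vartheta)$. Put also
\[
\ell(\gl)=\sum_lq_l\frac{\gl^l}{l!}(\log\gl-C_l)=\frac d{d\epsilon}\Big|_{\epsilon=0}\sum_lq_l\frac{\gl^{l+\epsilon}}{(1+\epsilon)_l}.
\]
The second expression shows that $\gl^{k+1}\p_\gl\ell=D_k\ell+\Pi_k$. Now put $\gl=\gl(x)$ and keep $x$ fixed. Since $b=\ell(\gl)+x\log x-x$, we obtain
\[
D_k\gl=-\gl^{k+1},\qquad D_k\big(\vartheta(\gl)\dot\gl\big)=0,\qquad D_kb=-\Pi_k(\gl).
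\]

In particular $D_k\zeta_A=-\mathsf v(\zeta_A)$, where $\mathsf v(\zeta)=\zeta^{ka_j+1}/a_j$. The quadratic part of $M_{j,k}$ is the Sugawara operator, whose commutator with $\Gamma_\circ^\pm(\zeta)$ is $\big(\mathsf v\p_\zeta+\frac{\kappa_j}2(\p_\zeta\mathsf v)\big)\Gamma^\pm_\circ$. This cancels the action of $D_k$ on $\dot\zeta_A^{\kappa_j/2}\Gamma^\pm_\circ(\zeta_A)$.

Finally, $[J_{j,m},\Gamma_\circ^\pm(\zeta)]=\pm\zeta^m\Gamma_\circ^\pm(\zeta)$ for all $m\in\Z$. So the second sum in $M_{j,k}$ contributes the factor $\pm\chi_j\Pi_k(\gl)$, which cancels the action of $D_k$ on $e^{\pm\chi_jb}$. The other terms of $L_k$ commute with the vertex operator.
\end{proof}

\begin{lemma}\label{reduce}
If \eqref{HQE} holds for $\D$ at $t'^0=t''^0=0$, then it holds identically.
\end{lemma}
\begin{proof}
Let $F$ be the coefficient of $x^\rho$ in \eqref{HQE}, where $\rho$ is not a non-negative integer. By Lemmas \ref{vir} and \ref{commute}, $F$ is annihilated by $L_k\otimes1$ and $1\otimes L_k$. The operator $L_k+(k+1)!\,\p/\p t^0_{k+1}$ does not lower the degree in $t^0$. Hence, if $F\neq0$, its part of lowest degree in $(t'^0,t''^0)$ is independent of these variables. This contradicts $F|_{t'^0=t''^0=0}=0$.
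\end{proof}

For the rest of this section $t'^0=t''^0=0$.

\subsection{The sum over partitions}
For a Maya diagram $S$ with partition $\nu$ and charge $s$, put
\begin{align*}
\tau^0_S&=\mathfrak d(S)^\kappa\exp\Big(\sum_k(T_{0,k}+\vartheta_k)p_k(S)\Big)\,|s_0=s\rangle,\\
\tau^j_S&=\sum_\mu\mathrm{ch}^\nu(\mu)\,Z^j_\mu\big|_{t^0=(s,0,0,\dots)}\,|s_j=s\rangle\qquad(j\geq1).
\end{align*}
The vectors $\tau_S^j$ with $j\geq1$ depend on $X$ only through $a_j$. By \eqref{deg} and \eqref{GWH},
\begin{equation}\label{sum}
\T=\sum_SQ^{p_1(S)+1/24}\,\tau_S^0\tau^1_S\cdots\tau_S^n .
\end{equation}

Group the pairs $(S',S'')$ into \emph{blocks} by fixing the intersection $S'\cap S''$ and the symmetric difference $\{y_1<\dots<y_N\}$. A pair in a block is given by a vector $\sigma\in\{\pm1\}^N$, where $\sigma_l=1$ if $y_l\in S'$ and $\sigma_l=-1$ if $y_l\in S''$. Put $\tau^j_\sigma=\tau^j_{S'}\otimes\tau^j_{S''}$ and $\varepsilon_l=(-1)^{N-l}$, and let $F_l$ change the sign of $\sigma_l$.

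The sums $p_k(S')+p_k(S'')$ are constant on a block, while $p_k(S')-p_k(S'')=\sum_l\sigma_ly_l^k$. In particular, a block contributes to a single power of $Q$ in $\T\otimes\T$. Each power of $Q$ comes from finitely many blocks. Put
\[
U(x)=\sum_k(T'_{0,k}-T''_{0,k}+\vartheta'_k-\vartheta''_k)x^k .
\]
By \eqref{dim}, apart from the basis vector recording the charges,
\begin{equation}\label{tau0}
\tau^0_\sigma=c\prod_{\substack{i<l\\ \sigma_i=\sigma_l}}(y_l-y_i)^\kappa\,\exp\Big(\frac12\sum_l\sigma_lU(y_l)\Big),
\end{equation}
where $c$ is independent of $\sigma$. The vector $\tau_\sigma^0$ is an eigenvector of the charges and the derivatives that occur in $\varphi_0$. So in a normally ordered expression acting on $\tau^0_\sigma$ we may replace
\begin{equation}\label{eigen}
\varphi_0\otimes1-1\otimes\varphi_0\quad\text{by}\quad U(x)+\kappa\sum_l\sigma_l\log(x-y_l),
\end{equation}
provided that we keep track of the shift of charges.

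We use the following result for the caps.

\begin{theorem}[Milanov--Tseng \cite{MT}, Teleman \cite{Te}]\label{MT}
Let $g=0$, $n=1$ and $a_1=a$. At $t'^0=t''^0=0$, the series
\[
\Big(\sum_{i=0}^{a-1}E^{e_{1,i}}(x)-E^{-e_0}(x)\Big)(\T\otimes\T)
\]
is regular in $x$.
\end{theorem}

This is the descendant HQE of \cite{MT} for $(k,m)=(a,1)$, restricted to $t^0_k=0$ for $k\geq1$ and multiplied by the regular factor $\exp\sum_k(T'_{1,ka}-T''_{1,ka})x^k$. Under this restriction the operator-valued factor of \cite{MT} is a common translation of $t'^0_0$ and $t''^0_0$. The powers of $Q$ in \cite{MT} are accounted for by $Q^{s^2/2}$ in \eqref{tau}. Teleman's theorem identifies the potential of \cite{MT} with $\D$.

For $j\geq1$ define the \emph{current}
\[
K_j(x)=\sum_{i=0}^{a_j-1}\big(E^{e_{j,i}}(x)+E^{-e_{j,i}}(x)\big).
\]
Because of the sum over $i$, only integer powers of $x$ occur. Let $K_j^+$ and $K_j^-$ be the parts with non-negative and negative powers.

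\begin{lemma}\label{cap}
For $j\geq1$,
\[
K_j^-(x)\,\tau^j_\sigma=\sum_{l=1}^N\frac{\varepsilon_l}{x-y_l}\,\tau^j_{F_l\sigma}.
\]
\end{lemma}
\begin{proof}
We may assume that $X$ is the orbifold of Theorem \ref{MT}, so that $j=1$ and $\kappa=1$. By \eqref{eigen}, $E^{-e_0}(x)$ multiplies $\tau^0_\sigma$ by $e^{-U(x)}\prod_l(x-y_l)^{-\sigma_l}$ and shifts the charges by $(-1,1)$. This function has poles at the $y_l$ with $\sigma_l=1$, with residues
\[
\varepsilon_l\,e^{-U(y_l)}\prod_{i\neq l}|y_l-y_i|^{-\sigma_i}.
\]
Comparing with \eqref{tau0}, we see that the negative part of $E^{-e_0}(x)\tau^0_\sigma$ is $\sum_{\sigma_l=1}\varepsilon_l(x-y_l)^{-1}\tau^0_{F_l\sigma}$.

Now substitute \eqref{sum} in Theorem \ref{MT}. The vectors $\tau^0_{S'}\otimes\tau^0_{S''}$ are linearly independent, so we may compare their coefficients. We find that the negative part of $\sum_iE^{e_{1,i}}(x)\tau^1_\sigma$ is $\sum_{\sigma_l=-1}\varepsilon_l(x-y_l)^{-1}\tau^1_{F_l\sigma}$. Exchanging the two tensor factors gives the terms with $\sigma_l=1$.
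\end{proof}

\subsection{The series $\Omega$ as an exponential of currents}
The sum \eqref{Omega} factors as $\Omega=\prod_A\Omega_A$, where $\Omega_A$ involves only $\Phi_A$. Put $\Omega_j=\prod_i\Omega_{j,i}$. Then $Y(\Omega,x)=\prod_jY(\Omega_j,x)$, and the factors act on separate sets of variables.

\begin{lemma}\label{current}
For $j\geq1$,
\[
Y(\Omega_j,x)=\exp\Big(\frac14\int_{-2w}^{2w}K_j^+(x+u)\,du\Big)\exp\Big(\frac14\int_{-2w}^{2w}K_j^-(x+u)\,du\Big).
\]
\end{lemma}
\begin{proof}
Fix $A=(j,i)$. Write $\Phi=\Phi_A$, $\mathsf E^\pm=\mathsf E^{\pm e_A}$ and $\Omega_A=\sum_r\omega_r$, where
\[
\omega_r=w^{r^2}\exp\Big(r\Phi[0]+\frac12\sum_{k\geq1}k\,\Phi[k]^2\Big).
\]
Put $u=w(z+z^{-1})$ with $z^{-1}=w/u+O(w^3)$. The substitution in $\mathsf E^\pm(u)$ adds $\pm2\log(wz)$ to $\Phi[0]$, and adds $\mp2z^{-k}/k$ to $\Phi[k]$ for $k\geq1$. Also $\Phi(u)=\Phi[0]+\sum_{k\geq1}\Phi[k](z^k+z^{-k})$. Therefore
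\[
\mathsf E^\pm(u)\,\omega_{r\mp1}=\frac{w\,z^{\pm2r}e^{\pm\Theta}}{u^2-4w^2}\,\omega_r,\qquad\Theta=\sum_{k\geq1}\Phi[k](z^k-z^{-k}).
\]
The coefficient of each monomial in the $\Phi^{(k)}$ in $z^{2r}e^\Theta+z^{-2r}e^{-\Theta}-2$ is a Laurent polynomial in $z$. It is invariant under $z\mapsto z^{-1}$ and vanishes at $z=\pm1$. So it is a polynomial in $u$ divisible by $u^2-4w^2$. Hence the singular part of $(\mathsf E^+(u)+\mathsf E^-(u))\Omega_A$ is $\frac{2w}{u^2-4w^2}\Omega_A$. Writing $\mathsf E^++\mathsf E^-=\sum_m\mathsf K_mu^{-m-1}$, we have shown that
\begin{equation}\label{coherent}
\mathsf K_m\Omega_A=\tfrac12\big((2w)^m-(-2w)^m\big)\Omega_A\qquad(m\geq0).
\end{equation}

The part of $\V$ that involves only $\Phi_A$ is the basic representation of $\widehat{\mathfrak{sl}}_2$, and $\mathsf E^\pm$ are the currents of the generators $e$ and $f$ \cite{FK}. An element of $SL_2$ fixes the vector $1$ and conjugates $e+f$ to the Cartan generator. Thus $[\mathsf K_m,\mathsf K_{m'}]=2m\,\delta_{m,-m'}$, and $\ker\mathsf K_0$ is the Fock module generated by $1$ under the $\mathsf K_{-m}$, $m\geq1$. The coefficient of $w^k$ in $\Omega_A$ has conformal weight $k$, and the constant term is $1$. So \eqref{coherent} gives
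\[
\Omega_A=\exp\Big(\sum_{m\geq1}\frac{(2w)^m-(-2w)^m}{4m}\mathsf K_{-m}\Big)1 .
\]
Taking the product over $i$, we get $\Omega_j=\exp\big(\frac14\int_{-2w}^{2w}\mathsf K^+_j(u)\,du\big)1$, where $\mathsf K_j^+(u)$ is the regular part of $\sum_i(\mathsf E^{e_{j,i}}(u)+\mathsf E^{-e_{j,i}}(u))$.

It remains to apply $Y$. Since $K_j(x_1)$ contains only integer powers of $x_1$, the first formula in \eqref{local} shows that $[K_j^-(x_1),Y(f,x)]$ is a finite sum of negative powers of $x_1-x$, with coefficients independent of $x_1$. Taking the regular part in the second formula, we get
\[
Y(\mathsf K_j^+(u)f,x)=K_j^+(x+u)\,Y(f,x)+Y(f,x)\,K^-_j(x+u).
\]
The lemma follows by iteration.
\end{proof}

The first exponential in Lemma \ref{current} is regular in $x$. Indeed, give $T_{j,m}$ degree $m$ and give the charge $s_j$ degree $s_j^2/2$. Then the coefficient of $x^m$ in $K_j^+$ raises the total degree by $a_j(m+1)$. So, on any vector independent of $x$, this exponential produces a series whose coefficients are polynomials in $x$ and $w$.

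\subsection{Proof of Theorem \ref{t1}}
By Lemma \ref{reduce} and \eqref{sum}, it suffices to prove that
\begin{equation}\label{block}
\sum_{\sigma\in\{\pm1\}^N}\ \prod_{j=0}^nY(\Omega_j,x)\,\tau^j_\sigma
\end{equation}
is regular for each block. Fix the charges $s_0'$ and $s_0''$ of the result and put $m=(s_0'-s_0'')/2$. Their sum must equal the sum of the charges of $S'$ and $S''$, so $m+N/2\in\Z$. For a given $\sigma$, only the term of $\Omega_0$ with
\[
\alpha_0=r:=m-\tfrac12\sum_l\sigma_l
\]
contributes.

Define $v_l=w/(x-y_l)+O(w^3)$ and $z_l$ by
\[
x-y_l=w(v_l+v_l^{-1}),\qquad z_l=v_l^{\sigma_l}.
\]
Choose the square roots so that $v_l^{1/2}=(w/x)^{1/2}(1+\cdots)$ and $z_l^{1/2}=(v_l^{1/2})^{\sigma_l}$. For every $\sigma$ we have
\begin{equation}\label{diff}
y_l-y_i=w\,\frac{(z_l-z_i)(1-z_iz_l)}{z_iz_l}.
\end{equation}
Summing over $\sigma_l$ means summing over the two roots $z_l$ of $x-y_l=w(z+z^{-1})$. We will show that the summand of \eqref{block} is a single function of $z_1,\dots,z_N$, evaluated at these roots.

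\medskip
\emph{Step 1: the factor $j=0$.} Here $G_{00}=0$, so $Y(\Omega_0,x)$ is normally ordered and \eqref{eigen} applies. Let $U[k]$ be the coefficient of $z^k$ in $U(x+w(z+z^{-1}))$. Since
\[
x+w(z+z^{-1})-y_l=\frac w{v_l}(1+v_lz)(1+v_lz^{-1}),
\]
we must substitute
\[
\Phi_0[0]=U[0]+\kappa\sum_l\sigma_l\log\frac w{v_l},\qquad
\Phi_0[k]=U[k]-\frac\kappa k\sum_l\sigma_l(-v_l)^k\quad(k\geq1).
\]
By \eqref{tau0}, the required component of $Y(\Omega_0,x)\tau_\sigma^0$ is
\begin{multline}\label{zero}
c\,(-1)^{(1-g)r}\,e^W\Big(w^{r^2}\prod_l(w/v_l)^{r\sigma_l}\Big)^\kappa\\
\times\prod_{\substack{i<l\\ \sigma_i=\sigma_l}}(y_l-y_i)^\kappa\prod_{i,l}(1-v_iv_l)^{-\kappa\sigma_i\sigma_l/2},
\end{multline}
where
\[
W=rU[0]+\frac1{2\kappa}\sum_{k\geq1}kU[k]^2+\sum_l\sigma_l\Big(\frac{U(y_l)}2-\sum_{k\geq1}U[k](-v_l)^k\Big).
\]
As $U(y_l)=\sum_{k\in\Z}U[k](-v_l)^k$, this simplifies to
\[
W=mU[0]+\frac1{2\kappa}\sum_{k\geq1}kU[k]^2+\frac12\sum_l\sum_{k\geq1}U[k]\big((-z_l)^{-k}-(-z_l)^k\big).
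\]
Substituting the value of $r$ gives
\[
w^{r^2}\prod_l(w/v_l)^{r\sigma_l}=w^{m^2-N/4}\prod_lz_l^{-m}v_l^{1/2}\prod_{i<l}(v_iv_l/w)^{\sigma_i\sigma_l/2}.
\]
So a pair $i<l$ contributes to \eqref{zero} the $\kappa$-th power of
\[
(y_l-y_i)^{(1+\sigma_i\sigma_l)/2}\left(\frac{(v_iv_l/w)^{1/2}}{1-v_iv_l}\right)^{\sigma_i\sigma_l}=\sigma_i\,w^{1/2}\,\frac{z_l-z_i}{(z_iz_l)^{1/2}}.
\]
This identity follows from \eqref{diff} when $\sigma_i=\sigma_l$, and is immediate when $\sigma_i\neq\sigma_l$. Note also that
\[
\prod_{i<l}\sigma_i=\prod_{\sigma_l=-1}\varepsilon_l,\qquad r=m-\frac N2+\#\{l:\sigma_l=-1\}.
\]
Hence \eqref{zero} equals
\begin{equation}\label{one}
R(z_1,\dots,z_N)\prod_lz_l^{\kappa/2}(v_l^{-1}-v_l)^{-\kappa/2}\prod_{\sigma_l=-1}(-1)^{1-g}\varepsilon_l^\kappa,
\end{equation}
where
\[
R=\pm\,c\,w^{\kappa(m^2+N(N-2)/4)}\,e^W\prod_lz_l^{-\kappa(m+N/2)}\prod_{i<l}(z_l-z_i)^\kappa
\]
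and the sign is independent of $\sigma$. All the exponents in $R$ are integers. If $\kappa<0$, use \eqref{diff} to write
\[
(z_l-z_i)^{-1}=\frac{w(1-z_iz_l)}{(y_l-y_i)z_iz_l}.
\]
Thus, for either sign of $\kappa$, $R$ is the value at $(z_1,\dots,z_N)$ of a series that does not depend on $\sigma$ and whose coefficients lie in $\C[x,w^{\pm1},z_1^{\pm1},\dots,z_N^{\pm1}]$.

\medskip
\emph{Step 2: the factors $j\geq1$.} We have
\[
\frac14\int_{-2w}^{2w}\frac{du}{x+u-y_l}=\frac12\log\frac{1+v_l}{1-v_l},
\]
and the $F_l$ are commuting involutions. By Lemma \ref{cap}, the second exponential in Lemma \ref{current} acts on the block as $\prod_l(1+\varepsilon_lv_lF_l)(1-v_l^2)^{-1/2}$. It therefore sends $\tau^j_\sigma$ to
\begin{equation}\label{two}
\prod_l(v_l^{-1}-v_l)^{-1/2}\prod_{\sigma_l=-1}\varepsilon_l\ \sum_{\rho\in\{\pm1\}^N}\ \prod_lz_l^{-\rho_l/2}\prod_{\rho_l=-1}\varepsilon_l\ \tau^j_\rho .
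\end{equation}
The first exponential sends $\tau^j_\rho$ to a series that is regular in $x$ and independent of $\sigma$.

\medskip
\emph{Step 3: the trace.} Multiply \eqref{one} by the $n$ expressions \eqref{two}, and fix their summation indices $\rho^1,\dots,\rho^n$. Now use $\kappa+n=2-2g$. Since this number is even, the signs $\varepsilon_l$ attached to $\sigma$ cancel, and the numbers $d_l=(\kappa-\sum_j\rho_l^j)/2$ are integers. Moreover,
\[
\prod_l(v_l^{-1}-v_l)^{-(\kappa+n)/2}\prod_{\sigma_l=-1}(-1)^{1-g}=\prod_l(z_l^{-1}-z_l)^{g-1}.
\]
So our component of \eqref{block} is a finite combination, with regular coefficients, of the sums
\[
\sum_{z_1=v_1^{\pm1}}\cdots\sum_{z_N=v_N^{\pm1}}R(z_1,\dots,z_N)\prod_lz_l^{d_l}(z_l^{-1}-z_l)^{g-1}.
\]
For every integer $d$ and every $g\geq0$, the sum $\sum_{z=v^{\pm1}}z^d(z^{-1}-z)^{g-1}$ is a symmetric Laurent polynomial in $v$, that is, a polynomial in $v+v^{-1}$. Since $v_l+v_l^{-1}=(x-y_l)/w$, the sums above are regular in $x$. \qed

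\begin{remark}
The last argument used only \eqref{tau0}, \eqref{eigen} and Lemma \ref{cap}, so it produces other solutions as well. Take distinct $y_1,\dots,y_M\in\C$, roots $\beta_{j,l}$ with $\beta_{j,l}^{a_j}=y_l$, and constants $c_l$. For $S\subset\{1,\dots,M\}$ put
\[
\tau^j_S=\prod_{\substack{i,l\in S\\ i<l}}(\beta_{j,l}-\beta_{j,i})^{\kappa_j}\exp\Big(\sum_{l\in S}\sum_mT_{j,m}\beta_{j,l}^m\Big)\,|s_j=\#S\rangle .
\]
These vectors satisfy \eqref{tau0} and \eqref{eigen}. They satisfy Lemma \ref{cap} by the residue computation in its proof, done in the variable $\zeta$. Hence, when $t^0$ and the odd variables vanish, \eqref{HQE} has the $M$-soliton solutions $\sum_S\prod_{l\in S}c_l\prod_j\tau^j_S$ for every $M$.
\end{remark}

\section{From the HQE to the Invariants}

We first recover the equations of \cite{M1}, and then prove Corollary \ref{c}.

\subsection{The projective line}\label{sP1}
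Let $X=\C P^1$, $n=1$ and $a_1=1$. Write $e_1=e_{1,0}$. In the component $\bs'=(s',s'+1)$, $\bs''=(s'',s''-1)$, the coefficient of $w$ in \eqref{HQE} is $(E^{e_1}-E^{-e_0})(\T\otimes\T)$.

Substitute $x=\xi'(\gl)$ and eliminate $t_0''^0$ by means of $\xi''(\gl)=\xi'(\gl)$. This turns polynomials in $x$ into polynomials in $\gl$, and gives both tensor factors the same spectral parameter $\gl$. Put $m=s'-s''+1$, and redefine $q_0'=t_0'^0+s'+\frac12$ and $q_0''=t_0''^0+s''-\frac12$. After cancelling an invertible regular factor, we find that
\begin{equation}\label{toda}
\gl^{-1}\big(\Gamma^+\otimes\Gamma^--\Gamma^-\otimes\Gamma^+\big)(\D\otimes\D)
\end{equation}
is regular in $\gl$ when $\sum_k(q_k'-q''_k)\gl^k/k!=m$. Here
\begin{align*}
\Gamma^\pm={}&\exp\Big(\pm\sum_kq_k\frac{\gl^k}{k!}\Big(\log\frac\gl{\sqrt Q}-C_k\Big)\pm\frac12\sum_kt^1_k\frac{\gl^{k+1}}{(k+1)!}\Big)\\
&\times\exp\Big(\mp\frac12\frac\p{\p q_0}\mp\sum_k\frac{k!}{\gl^{k+1}}\frac\p{\p t^1_k}\Big)
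\end{align*}
are the descendant vertex operators of \cite[Section 3.3]{M1}.

In \cite{M1} the expression \eqref{toda} is evaluated at $q_0'-q_0''=m$, after applying an operator-valued factor $\Gamma^{\delta\#}\otimes\Gamma^\delta$. Apart from an invertible regular factor and a common translation of $q_0'$ and $q_0''$, this factor translates $q_0''$ by $\sum_{k\geq1}(q_k'-q_k'')\gl^k/k!$; compare \cite{Ta}. So \eqref{toda} is the descendant HQE of \cite{M1}. By \cite[Section 3.4]{M1}, it is conjugate to the ancestor HQE in the main theorem of that paper.

\subsection{The terms of rank zero}
Return to an arbitrary $X$. Let $\mathcal K(x)$ be the coefficient of $w^2$ in the sum of those terms of $Y(\Omega,x)$ that preserve all the charges. We let it act in charge $0$ on products of functions of $\mathbf t'$ and $\mathbf t''$.

\begin{lemma}\label{K}
At $t'^0=t''^0=0$,
\[
\mathcal K(x)=\mathcal P(x)+\dot V(x)\nabla(x)+\frac\chi2\nabla(x)^2+\mathcal N(x).
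\]
Here $\mathcal P$ is multiplication by a regular series, $\mathcal N$ involves only the twisted variables $t^{j,p}_k$ and their derivatives, and
\begin{gather*}
V=\sum_{k\geq0}(t'^1_k-t''^1_k)\frac{x^{k+1}}{(k+1)!}+\vartheta'(x)-\vartheta''(x),\\
\nabla=\sum_{k\geq0}\frac{(k+1)!}{x^{k+2}}\Big(\frac\p{\p t'^1_k}-\frac\p{\p t''^1_k}\Big).
\end{gather*}
\end{lemma}
\begin{proof}
The terms in question have $r_j(\alpha)=0$ for all $j$. Their coefficient of $w^2$ in $\Omega$ is
\[
\sum_A\frac{(\Phi_A^{(1)})^2}{2\kappa_A}+\sum_{j\geq1}\sum_{i\neq l}e^{\Phi_{j,i}(0)-\Phi_{j,l}(0)}.
\]
The second sum contributes only to $\mathcal N$, and so does the scalar produced by $\Delta$ from the first.

Put $V_0=U$ and $V_j=\sum_k(T'_{j,ka_j}-T''_{j,ka_j})x^k$ for $j\geq1$, so that $V=\sum_jV_j$. For $A=(j,i)$, the operator $\dot\varphi_A\otimes1-1\otimes\dot\varphi_A$ equals $\dot V_j+\chi_j\nabla$ plus a term in the twisted variables whose sum over $i$ is zero. So the remaining contribution is $\sum_j\no{(\dot V_j+\chi_j\nabla)^2}/2\chi_j$.
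\end{proof}

\subsection{Proof of Corollary \ref{c}}
By Theorem \ref{t1}, only the uniqueness remains to be proved. Suppose that $\widetilde\D\neq\D$ is another solution. Then $\widetilde\D-\D=Q^d\mathcal E+O(Q^{d+1})$ with $d\geq1$ and $\mathcal E\neq0$.

Put $\D_0=\D|_{Q=0,\,t^0=0}$. By \eqref{sum} with $T_{j,ka_j}=0$ for $j\geq1$, the series $\D_0$ is the exponential of a linear form in the $t^1_k$, times an invertible series in the other variables. In particular, $\nabla$ commutes with multiplication by $\D_0\otimes\D_0$. Write the non-zero part of $\mathcal E$ of lowest degree in $t^0$ as $f\D_0$. The divisor equation \eqref{div} gives
\begin{equation}\label{f}
\p f/\p t^1_0=d\cdot f .
\end{equation}

Subtract the HQE of $\D$ from those of $\widetilde\D$ in the component $\bs'=\bs''=0$. The terms of $\T\otimes\T$ with charges $(s,-s)$ carry the factor $Q^{s^2}$, so only $s=0$ contributes to the coefficient of $Q^d$ in the difference. Take the coefficient of $Q^dw^2x^{-2}$, and then its part of lowest degree in $(t'^0,t''^0)$. We find that the coefficient of $x^{-2}$ in
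\[
\mathcal K(x)\big|_{t'^0=t''^0=0}\ \big((f'+f'')\,\D_0\otimes\D_0\big)
\]
vanishes, where $f'=f(\mathbf t')$ and $f''=f(\mathbf t'')$. Divide by $\D_0\otimes\D_0$. By Lemma \ref{K}, the result is
\[
\sum_{k\geq0}(k+1)(t'^1_k-t''^1_k)\Big(\frac{\p f'}{\p t'^1_k}-\frac{\p f''}{\p t''^1_k}\Big)+H_1+H_2=0,
\]
where $H_1$ is independent of the $t''^1_k$ and $H_2$ is independent of the $t'^1_k$. Apply $\p^2/\p t'^1_0\p t''^1_0$ and put $\mathbf t'=\mathbf t''$. This gives $\p^2f/(\p t_0^1)^2=0$. By \eqref{f} we get $d^2f=0$, a contradiction. \qed

\end{document}
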